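\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\wh}{\widehat}

\title{\Large\bf A Short Proof of Stability for the Temporal Component in the Source Term of a (Time-Fractional) Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $\rho(t)$ in $(\partial_t^\alpha-\triangle)u=\rho(t)g(x)$ ($0<\alpha\le1$) from the values of $u$ at one point $x_0$. For $\rho$ with at most $N$ sign changes, Liu and Zhang proved a stability estimate with $N+1$ nested logarithms, and a H\"older estimate with exponent $(2/3)^{N+1}$ when $g(x_0)>0$. We give a short proof of both. The main step tests $\rho$ against one exponential polynomial having the same sign as $\rho$. This removes the induction over the sign changes and the asymptotic analysis of the fractional fundamental solution. The resulting estimates are also stronger: they hold on the whole observation interval, with one logarithm and with the exponent $2/3$ respectively, for every $N$.

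\medskip
\noindent{\bf Keywords}\quad Fractional diffusion equation, Inverse source problem, Logarithmic stability, Sign changes, Laplace transform
\end{abstract}

\section{Introduction}\label{sec-intro}

For $0<\alpha\le1$, write $\partial_t^\alpha f:=J^{1-\alpha}f'$ for the Caputo derivative, where $J^0$ is the identity and
\[
J^\beta f(t):=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}f(\tau)\,\rd\tau,\quad\beta>0.
\]
Fix $T>0$ and $d\in\{1,2,3\}$, and let $\Omega$ be either $\R^d$ or a bounded connected open subset of $\R^d$ of class $C^2$. We treat the Cauchy problem and the initial-boundary value problem together, in the form
\begin{equation}\label{eq-u}
\begin{cases}
(\partial_t^\alpha-\triangle)u(x,t)=\rho(t)g(x), & x\in\Omega,\ 0<t<T,\\
u(x,0)=0, & x\in\Omega,\\
u(x,t)=0, & x\in\partial\Omega,\ 0<t<T.
\end{cases}
\end{equation}
The last condition is void if $\Omega=\R^d$. The solution is denoted by $u_\rho$.

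\begin{prob}\label{prob}
Given $g$ and a point $x_0\in\Omega$, recover $\rho$ from $u_\rho(x_0,t)$, $0<t<T$.
\end{prob}

The difficulty of this problem depends on the position of $x_0$. If $g$ is regular and $g(x_0)\ne0$, then $\rho$ depends Lipschitz continuously on $\partial_t^\alpha u_\rho(x_0,\,\cdot\,)$, as shown by Sakamoto and Yamamoto \cite{SY11} and by Fujishiro and Kian \cite{FK16}. For a point away from the source and $\alpha=1$, Cannon and P\'erez Esteva \cite{CP86} obtained a logarithmic estimate from data on $(0,\infty)$. Saitoh, Tuan and Yamamoto \cite{STY02} worked on a finite interval and introduced the assumption that $\rho$ changes sign at most $N$ times. They stated a H\"older estimate, whose proof was later questioned in \cite{LZ17}. For $\alpha<1$, $g\ge0$ and arbitrary $x_0$, uniqueness is due to Liu, Rundell and Yamamoto \cite{LRY16}.

Our subject is the main theorem of Liu and Zhang \cite[Theorem 2.6]{LZ17}. Let $g\ge0$, $g\not\equiv0$, let $\rho$ obey an a priori $C^1$ bound and change sign at most $N\ge1$ times, and let $D=\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}$ be small. The theorem asserts that, with a small $\delta_*>0$,
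\begin{align}
\|\rho\|_{L^1(0,T-\delta_*)} & \le C\,D^{(2/3)^{N+1}},\label{eq-LZa}\\
\|\rho\|_{L^1(0,T-\delta_*)} & \le C\,(\underbrace{\log\cdots\log|\log}_{N+1}D|)^{-2(\frac2\alpha-1)}.\label{eq-LZb}
\end{align}
Estimate \eqref{eq-LZa} concerns continuous $g$ with $g(x_0)>0$. Estimate \eqref{eq-LZb} concerns two situations: either $\Omega=\R^d$ and $g$ has compact support and vanishes near $x_0$, or $\Omega$ is bounded, $\alpha=1$ and $g$ vanishes outside the largest ball in $\Omega$ centered at $x_0$. This result is reviewed in the survey \cite{LLY19} and in the recent work \cite{LLY26} on a space-fractional equation, and we know of no other proof of it.

The proof in \cite{LZ17} passes from one interval of constant sign to the next by a reverse convolution inequality. A parameter is optimized at each passage, and each optimization costs one logarithm. The proof also needs upper bounds and asymptotics for a fundamental solution given by a Fox $H$-function and, in bounded domains, the estimate of a boundary potential.

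Here we handle all sign changes at once. The data control the Laplace transform of $\rho$ at large real arguments, and its values at $s,s+1,\ldots,s+N$ already control $\rho$ (Lemma \ref{lem-moment}). The only lower bound needed is the crude estimate $\e^{-C/t}$ for a positive solution of the ordinary heat equation. One choice of $s$ then gives an improvement of \eqref{eq-LZb}. An improvement of \eqref{eq-LZa} follows from a direct absorption argument.

The individual tools are classical. Multiplying by a polynomial that vanishes at the sign changes is the standard way to relate moments and sign changes \cite[Part II]{PS72}; a quantitative use in another context appears in \cite[Lemma 3.7]{HA26}. Large real Laplace parameters are applied to finite-time data in Ikehata's enclosure method \cite{I07} and in the proof of Titchmarsh's convolution theorem in \cite{M59}. The reduction to the heat equation is the subordination principle \cite{P48,B00}. Our contribution is to combine these tools for Problem \ref{prob}.

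Section \ref{sec-pre} reduces the problem to a convolution equation and states the results. Section \ref{sec-proof} contains the proofs, and Section \ref{sec-concl} closes with a few remarks.

\section{Preliminaries and Main Results}\label{sec-pre}

Throughout, we assume
\begin{equation}\label{eq-g}
g\ge0,\quad g\not\equiv0,\quad
\begin{cases}
g\mbox{ is bounded and continuous} & \mbox{if }\Omega=\R^d,\\
g\in L^2(\Omega) & \mbox{if }\Omega\mbox{ is bounded}.
\end{cases}
\end{equation}
We write $\wh f(s):=\int_0^\infty\e^{-st}f(t)\,\rd t$ and $(f_1*f_2)(t):=\int_0^tf_1(\tau)f_2(t-\tau)\,\rd\tau$. The function $\rho\in C^1[0,T]$ is extended by zero outside $[0,T]$.

Let $p(t,x,y)$ be the kernel of the Dirichlet heat semigroup $\e^{t\triangle}$ on $\Omega$. We recall (see, e.g., \cite{D89}) that
\[
0\le p(t,x,y)\le G(t,|x-y|),\qquad G(t,r):=(4\pi t)^{-\frac d2}\e^{-\frac{r^2}{4t}},
\]
with $p=G$ if $\Omega=\R^d$, and that $\e^{t\triangle}g\to g$ pointwise in $\Omega$ as $t\downarrow0$ if $g$ is bounded and continuous. The upper bound gives $\|\e^{t\triangle}g\|_\infty\le C(1+t^{-d/4})$ in both cases of \eqref{eq-g}, by the Cauchy-Schwarz inequality in the second one.

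The Mittag-Leffler functions $E_{\alpha,\beta}(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$ satisfy, for $\lambda\ge0$ and $s>0$, the elementary identities (see \cite{P99})
\begin{equation}\label{eq-ML}
J^{1-\alpha}\left(t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)\right)=E_{\alpha,1}(-\lambda t^\alpha),\qquad
\int_0^\infty\e^{-st}E_{\alpha,1}(-\lambda t^\alpha)\,\rd t=\frac{s^{\alpha-1}}{s^\alpha+\lambda}.
\end{equation}
By Pollard's theorem \cite{P48}, there is a probability measure $\mu$ on $(0,\infty)$, which is the unit mass at $1$ if $\alpha=1$, such that
\begin{equation}\label{eq-Pollard}
E_{\alpha,1}(-z)=\int\e^{-\sigma z}\,\rd\mu(\sigma),\quad z\ge0.
\end{equation}

The solution of \eqref{eq-u} is given by the usual formula
\begin{equation}\label{eq-sol}
u_\rho(\,\cdot\,,t)=\int_0^t\rho(t-\tau)\,\tau^{\alpha-1}E_{\alpha,\alpha}(\tau^\alpha\triangle)g\,\rd\tau.
\end{equation}
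In a bounded domain, functions of $\triangle$ are defined by the eigenfunction expansion, and \eqref{eq-sol} is the weak solution, which belongs to $L^2(0,T;H^2(\Omega))\subset L^2(0,T;C(\overline\Omega))$ (see \cite{SY11}). In $\R^d$ they are Fourier multipliers, and \eqref{eq-sol} is the bounded continuous solution (see \cite{EK04}). These multipliers act on bounded functions: by \eqref{eq-Pollard} and $E_{\alpha,\alpha}=\alpha E_{\alpha,1}'$, their kernels are integrable mixtures of Gaussians.

The first lemma combines subordination with the fractional Duhamel principle of \cite{LRY16}. Both are known, and we include the short derivation.

\begin{lem}\label{lem-conv}
Put $h(t):=(\e^{t\triangle}g)(x_0)$ and $v(t):=\int h(\sigma t^\alpha)\,\rd\mu(\sigma)\ge0$. Then
\begin{equation}\label{eq-conv}
\wh v(s)=s^{\alpha-1}\wh h(s^\alpha)<\infty\quad(s>0),\qquad\rho*v=J^{1-\alpha}u_\rho(x_0,\,\cdot\,)\quad\mbox{a.e. in }(0,T).
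\end{equation}
If $g$ is bounded and continuous, then $v\le\|g\|_\infty$ and $v(t)\to g(x_0)$ as $t\downarrow0$.
\end{lem}

\begin{proof}
By \eqref{eq-ML} and \eqref{eq-Pollard}, the identity
\[
\int_0^\infty\e^{-st}\int f(\sigma t^\alpha)\,\rd\mu(\sigma)\,\rd t=s^{\alpha-1}\wh f(s^\alpha)
\]
holds for $f(t)=\e^{-\lambda t}$, $\lambda\ge0$. Each side integrates $f$ against a finite measure, and such a measure is determined by its Laplace transform. So the identity holds for every Borel function $f\ge0$, and $f=h$ gives the first claim. As $d<4$, the choice $f(t)=1+t^{-d/4}$ shows that
\[
E_{\alpha,1}(t^\alpha\triangle)g=\int\e^{\sigma t^\alpha\triangle}g\,\rd\mu(\sigma)
\]
converges in the supremum norm and is integrable over $(0,T)$ in that norm. By \eqref{eq-ML} and \eqref{eq-sol}, its convolution with $\rho$ is $J^{1-\alpha}u_\rho$. Evaluation at $x_0$ gives the second claim. The last assertion follows from the same properties of $h$ by dominated convergence.
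\end{proof}

We use the admissible set of \cite{LZ17}. For a fixed $M>0$ and an integer $N\ge0$, it is
\[
\cU_N:=\{\rho\in C^1[0,T];\ \|\rho\|_{C^1[0,T]}\le M,\ \rho\mbox{ has at most }N\mbox{ sign changes}\}.
\]
Thus for $\rho\in\cU_N$ there are points $0=t_0<t_1<\cdots<t_{n+1}=T$, $n\le N$, such that $\rho$ is alternately nonnegative and nonpositive on the intervals $[t_i,t_{i+1}]$. From now on, constants may depend on $\alpha,T,\Omega,g,x_0,M,N$, and any further dependence is shown by a subscript.

\begin{thm}\label{thm-main}
Let $0<\alpha\le1$, $x_0\in\Omega$, $N\ge1$, and assume \eqref{eq-g}. Let $\rho\in\cU_N$ and $D>0$ satisfy $\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}\le D$.

{\rm(a)} If $g$ is bounded and continuous and $g(x_0)>0$, then
\begin{equation}\label{eq-a}
\|\rho\|_{L^1(0,T)}\le C\,D^{\frac23}.
\end{equation}

{\rm(b)} Without any further condition on $g$ or $x_0$, there is a constant $D_0\in(0,1)$ such that $D\le D_0$ implies
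\begin{align}
\|\rho\|_{L^1(0,T)} & \le C\,|\log D|^{-(2-\alpha)},\label{eq-b}\\
\|\rho\|_{L^1(0,T-\delta)} & \le C_\delta\,D^{\frac\delta{2T(N+1)}},\quad0<\delta<T.\label{eq-c}
\end{align}
\end{thm}

Theorem \ref{thm-main} contains \cite[Theorem 2.6]{LZ17}. Indeed, \eqref{eq-a} implies \eqref{eq-LZa} for $D\le1$. Since $N\ge1$, the right-hand side of \eqref{eq-LZb} has at least two nested logarithms, so \eqref{eq-b} implies \eqref{eq-LZb} for small $D$. Both implications hold for every $\delta_*\in[0,T)$, with constants independent of $\delta_*$. When comparing hypotheses, note that $x_0\in\mathrm{supp}\,g$ is used in \cite{LZ17} to mean $g(x_0)>0$, and that $g$ is taken to be bounded there when $\Omega=\R^d$, as in \cite{EK04}. Estimate \eqref{eq-c} is a by-product. It is of the H\"older type sought in \cite{STY02}, although its exponent depends on $\delta$.

Liu and Zhang also state the intermediate estimates of their argument as a theorem \cite[Theorem 2.5]{LZ17}. We do not need them for Theorem \ref{thm-main}, but we prove them too, so that all stability estimates of \cite{LZ17} are covered.

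\begin{thm}[Liu and Zhang]\label{thm-delta}
Assume \eqref{eq-g} and let $0<\delta<T$. Put $V(t):=\int_0^tv(\tau)\,\rd\tau$, $B_\delta:=1/V(\delta)$ and $C_0:=V(T)$. Then every $\rho\in\cU_N$ satisfies
\[
\|\rho\|_{L^1(0,T-\delta)}\le\frac{(C_0B_\delta+1)^{N+1}-1}{C_0B_\delta}\left(\frac{T^{1-\alpha}B_\delta}{\Gamma(2-\alpha)}\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}+M\delta^2\right).
\]
If $N=0$, the term $M\delta^2$ can be omitted.
\end{thm}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-delta}}\label{sec-proof}

For $\rho\in\cU_N$ we set
\[
m(t):=\int_0^t|\rho(\tau)|\,\rd\tau,\qquad w:=\rho*v,
\]
both being zero for $t\le0$. By \eqref{eq-conv} and Young's inequality,
\begin{equation}\label{eq-W}
W:=\|w\|_{L^1(0,T)}\le\frac{T^{1-\alpha}}{\Gamma(2-\alpha)}\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}.
\end{equation}
Part (b) of Theorem \ref{thm-main} rests on the identity $\wh w=\wh\rho\,\wh v$ and on two lemmas, one for each factor.

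\begin{lem}[Moment inequality]\label{lem-moment}
For $\rho\in\cU_N$, $N\ge1$, $s>0$ and $0<\tau\le T$, we have
\[
m(\tau)^{N+1}\le C\,\e^{s\tau}\max_{j=0,\ldots,N}|\wh\rho(s+j)|.
\]
\end{lem}

\begin{proof}
Put $t_i:=T$ for $i>n$, and let
\[
P(t):=\prod_{i=1}^N(\e^{-t}-\e^{-t_i})=\sum_{j=0}^Nc_j\,\e^{-jt},\qquad\sum_{j=0}^N|c_j|\le2^N.
\]
Then $\rho P$ has one sign on $[0,T]$. The points within distance $r:=m(\tau)/(4NM)$ of $\{t_1,\ldots,t_N\}$ contribute at most $2NrM=m(\tau)/2$ to the integral $m(\tau)$. At all other points of $[0,T]$ we have $|P|\ge(\e^{-T}r)^N$. Hence
\[
\e^{-s\tau}(\e^{-T}r)^N\,\frac{m(\tau)}2\le\int_0^T\e^{-st}|\rho P|\,\rd t=\left|\sum_{j=0}^Nc_j\,\wh\rho(s+j)\right|,
\]
which gives the claim with $C=2(8NM\e^T)^N$.
\end{proof}

\begin{lem}\label{lem-lower}
There is a constant $\kappa>0$ such that $\wh v(s)\ge\exp(-\kappa s^{\alpha/2})$ for all large $s$.
\end{lem}

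\begin{proof}
It suffices to show that $h(t)\ge\e^{-C/t}$ for small $t$. Indeed, integration over $(\lambda^{-1/2},2\lambda^{-1/2})$ then gives $\wh h(\lambda)\ge\lambda^{-1/2}\e^{-(C+2)\sqrt\lambda}$ for large $\lambda$, and we take $\lambda=s^\alpha$ in \eqref{eq-conv}.

If $\Omega=\R^d$, the bound on $h$ follows by restricting the Gaussian integral to a ball on which $g$ has positive integral.

If $\Omega$ is bounded, connectedness provides $r>0$ and balls $\omega_1,\ldots,\omega_\ell\subset\Omega$ of radius $r/4$, at distance at least $2r$ from $\partial\Omega$, such that $x_0\in\omega_1$, consecutive balls meet, and $\int_{\omega_\ell}g>0$. Let $x$ lie in one of them. As a function of $(y,t)$, the difference $G(t,|x-y|)-p(t,x,y)$ solves the heat equation with zero initial value. Its boundary values are at most $G(t,2r)$, which increases for $t\le2r^2/d$. So the maximum principle gives, for small $t$,
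\[
p(t,x,y)\ge G(t,r)-G(t,2r)\ge\e^{-r^2/t}\quad\mbox{if }|x-y|\le r.
\]
(This is Kac's principle of not feeling the boundary \cite{K66}.) Write $\e^{\ell t\triangle}=(\e^{t\triangle})^\ell$ and restrict the $i$-th integration to $\omega_i$. We obtain $h(\ell t)\ge\e^{-\ell r^2/t}|\omega_1|^{\ell-1}\int_{\omega_\ell}g$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) We compare $w$ with $\gamma R$, where $\gamma:=g(x_0)$ and $R(t):=\int_0^t\rho(\tau)\,\rd\tau$. Since $R$ is monotone on each interval $[t_i,t_{i+1}]$,
\begin{equation}\label{eq-var}
m(t)\le2(N+1)\max_{[0,t]}|R|.
\end{equation}
Put $K:=\|g\|_\infty$ and $\varepsilon:=\gamma/(4(N+1))$. By Lemma \ref{lem-conv}, we have $|v-\gamma|\le K$ everywhere and $|v-\gamma|\le\varepsilon$ on some interval $(0,\eta)$. Therefore
\[
|w(t)-\gamma R(t)|\le\varepsilon\,m(t)+K\,m(t-\eta).
\]
Let $\delta>0$ and $0\le t\le T$. Some $t'\in[t-\delta,t]$ satisfies $|w(t')|\le W/\delta$, and $|R(t)-R(t')|\le\delta\|\rho\|_\infty$. Using the last display at $t'$ and the monotonicity of $m$, we get
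\[
\gamma|R(t)|\le A+\varepsilon\,m(t)+K\,m(t-\eta),\qquad A:=\frac W\delta+\gamma\delta\|\rho\|_\infty.
\]
The right-hand side is nondecreasing in $t$, so by \eqref{eq-var} it is at least $2\varepsilon\,m(t)$. Thus $\varepsilon\,m(t)\le A+K\,m(t-\eta)$, and $\lceil T/\eta\rceil$ applications give $m(T)\le CA$. Minimizing over $\delta>0$ and using \eqref{eq-W}, we find $m(T)^2\le CD\|\rho\|_\infty$. Finally,
\[
\|\rho\|_\infty^2\le\frac1T\int_0^T\rho^2\,\rd t+2\int_0^T|\rho\rho'|\,\rd t\le C\,m(T).
\]
Hence $m(T)^{3/2}\le CD$, which is \eqref{eq-a}.\medskip

(b) Define $s$ by $\e^{-sT}=D$. By the choice of $D_0$, we may assume that $s$ is as large as needed, and in particular that $s\ge N+2$. Since $|w(t)|\le M\int_0^tv\,\rd\tau\le M\wh v(1)\,\e^t$ for all $t>0$, \eqref{eq-W} yields
\[
\wh v(s+j)\,|\wh\rho(s+j)|=|\wh w(s+j)|\le W+M\wh v(1)\int_T^\infty\e^{-(s-1)t}\,\rd t\le C\,\e^{-sT},\quad j=0,\ldots,N.
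\]
Lemma \ref{lem-lower} gives $\wh v(s+j)\ge\exp(-2\kappa s^{\alpha/2})$ for these $j$. By Lemma \ref{lem-moment} with $\tau=T-\delta$,
\begin{equation}\label{eq-key}
m(T-\delta)^{N+1}\le C\exp\left(2\kappa s^{\alpha/2}-s\delta\right),\quad0<\delta<T.
\end{equation}
For fixed $\delta$, the right-hand side is at most $C_\delta\,\e^{-s\delta/2}=C_\delta\,D^{\delta/(2T)}$, which proves \eqref{eq-c}.

For \eqref{eq-b}, take $\delta:=3\kappa s^{\alpha/2-1}$, which is less than $T/2$ for large $s$. On $(T-\delta,T)$ we have $|\rho(t)|\le|\rho(t-\delta)|+M\delta$. Hence \eqref{eq-key} gives
\[
m(T)\le2\,m(T-\delta)+M\delta^2\le C\exp\left(-\frac{\kappa s^{\alpha/2}}{N+1}\right)+C\,s^{\alpha-2}\le C\,s^{\alpha-2}.
\]
As $s=|\log D|/T$, this is \eqref{eq-b}.
\end{proof}

The remaining proof is a condensed form of the argument in \cite{STY02,LZ17}, and we claim no new idea in it.

\begin{proof}[Proof of Theorem \ref{thm-delta}]
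We have $V(\delta)>0$, since otherwise $\wh v(s)=O(\e^{-s\delta})$, contrary to Lemma \ref{lem-lower}. Fubini's theorem gives $\int_0^bw\,\rd t=\int_0^b\rho(\tau)V(b-\tau)\,\rd\tau$. Take $b=t_{i+1}$ and split the last integral at $t_i$. As $\rho$ has one sign on $[t_i,t_{i+1}]$,
\[
V(\delta)\left(m(t_{i+1}-\delta)-m(t_i)\right)\le\int_{t_i}^{t_{i+1}}|\rho(\tau)|\,V(t_{i+1}-\tau)\,\rd\tau\le W+C_0\,m(t_i).
\]
That is, $m(t_{i+1}-\delta)\le q\,m(t_i)+B_\delta W$ with $q:=C_0B_\delta+1$. Together with \eqref{eq-W}, this settles the case $N=0$. For $i<n$ we have $\rho(t_{i+1})=0$, and so $m(t_{i+1})\le m(t_{i+1}-\delta)+M\delta^2$. Iterating from $m(t_0)=0$ gives
\[
m(T-\delta)\le(1+q+\cdots+q^N)(B_\delta W+M\delta^2),
\]
and \eqref{eq-W} completes the proof.
\end{proof}

\section{Conclusions}\label{sec-concl}

The nested logarithms in \eqref{eq-LZb} and the decreasing exponents in \eqref{eq-LZa} come from crossing the sign changes one at a time. When all sign changes are treated together, the proof is shorter and $N$ enters \eqref{eq-a} and \eqref{eq-b} only through the constants. The restrictions on $\alpha$ and on the position of the source in bounded domains disappear as well.

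The exponent in \eqref{eq-a} cannot be improved for $\alpha=1$. Indeed, for a small fixed $c>0$ and $\epsilon\downarrow0$, the functions $\rho(t)=c\,\epsilon^{-1}(t-T+\epsilon)_+^2$ belong to $\cU_0$ and have $L^1$ norm $c\,\epsilon^2/3$, while the $L^1$ norm of their data is $O(\epsilon^3)$. We do not claim that the exponents in \eqref{eq-b} and \eqref{eq-c} are optimal.

\end{document}
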